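\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}
\counterwithin{figure}{section}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\frk}[1]{\mathfrak{#1}}
\newcommand{\msf}[1]{\mathsf{#1}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\val}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\hd}{\msf{hd}}
\newcommand{\tl}{\msf{tl}}
\newcommand{\del}{\msf{del}}
\newcommand{\push}{\msf{push}}
\newcommand{\ord}{\msf{ord}}
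\newcommand{\Rail}{\msf{Rail}}
\newcommand{\Pos}{\msf{Pos}}
\DeclareMathOperator{\kz}{kz}
\DeclareMathOperator{\Low}{Low}
\DeclareMathOperator{\Lev}{Lev}
\DeclareMathOperator{\rd}{read}
\DeclareMathOperator{\st}{step}

\title{Large frames for superintuitionistic logics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By results of Thomason and Kracht, Kripke semantics for modal logic is as strong as second-order logic. Their constructions use non-transitive frames, and so leave open Kuznetsov's question: what is the least cardinal $\kappa$ such that every Kripke complete superintuitionistic logic is determined by frames of size at most $\kappa$? We show that the answer is the L\"owenheim number for countable second-order theories. We also describe the frame sizes required by individual logics: they are exactly the least sizes of infinite models of countable $\Pi^1_1$-theories. For example, if there is an inaccessible cardinal, then some Kripke complete superintuitionistic logic requires frames of inaccessible size. In addition, we prove that Kripke consequence between intuitionistic formulas is many-one equivalent to second-order validity. All three results come from a translation of arbitrary polymodal frames into posets.
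\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A well-known theorem of Thomason \cite{Tho75a,Tho75b} reduces second-order consequence to consequence over Kripke frames in propositional modal logic. One effect of this expressive power is that a Kripke complete logic may require very large frames. The least cardinal $\kappa$ such that a logic is determined by its frames of size at most $\kappa$ is called its \emph{Kuznetsov index}. Kracht \cite{Kra99} showed that the Kuznetsov indices of modal logics coincide with the analogous indices of $\Pi^1_1$-theories. In particular, they include large cardinals, if there are any.

The problem originates in superintuitionistic logics, where much less is known. Hosoi and Ono \cite{HO73} asked whether countable frames suffice for every Kripke complete superintuitionistic logic, and Shehtman \cite{She83} showed that they do not. Kuznetsov then asked for the least cardinal that suffices for all such logics (see \cite[Ch.~6]{CZ97} and the introduction of \cite{Kra99}; this is not his better-known problem on topological completeness). The question is recorded as unsolved in \cite{Kra99}, and we know of no later solution. The modal constructions do not apply because they need converse or irreflexive relations, while intuitionistic frames are posets and their valuations are upsets. Even for extensions of $\msf{K4}$, the example reported in \cite{Kra99}, due to Chagrov, has index only $\beth_\omega$.

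In this paper we answer Kuznetsov's question. We show in Section~\ref{sec:index} that the infinite Kuznetsov indices of superintuitionistic logics are exactly the least sizes of infinite models of countable $\Pi^1_1$-theories. It follows that the cardinal Kuznetsov asked for is the L\"owenheim number for countable second-order theories. The same holds for normal extensions of $\msf{S4}$. In Section~\ref{sec:consequence} we prove the intuitionistic version of Thomason's theorem: for a fixed formula $\beta$, the problem whether every poset validating a given formula validates $\beta$ is many-one equivalent to second-order validity.

Our main tool is a translation of arbitrary polymodal frames into posets (Section~\ref{sec:translation}). It resembles a construction of Bezhanishvili and Meadors \cite[Sec.~6]{BM23}, who translate frames with two unrelated equivalence relations into $\msf{MS4}$-frames in order to study local finiteness. They store the given frame as one layer of a larger frame, adjoin a ``rail'' with one new point for each class of an equivalence relation, and recover the original operations by relativizing to the layer. A fixed number of layers cannot work for our purpose, since superintuitionistic logics of finite depth have the finite model property. We therefore store $\omega$ copies of the frame as ascending layers and use two rails. The top rail makes the parts of the poset definable. The bottom rail has one point for each class of copies of the same world, which allows a single formula to say that all layers carry the same modal operators. This formula lets us extract a modal frame from an \emph{arbitrary} poset validating it.

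Two ingredients are borrowed. We number the layers by a descending ladder and an antichain attached to it, addressing a position on the ladder by variables. This device goes back to the incomplete logics of Fine \cite{Fin74} and Shehtman \cite{She77}. The passage from second-order theories to modal frames in Section~\ref{sec:second-order} is a variant of the arguments of Thomason and Kracht. We conclude in Section~\ref{sec:conclusion} with some questions that our method does not settle.

\section{Preliminaries}

We work in $\msf{ZFC}$ and refer to \cite{CZ97} for the basics of superintuitionistic and modal logics. Posets and frames are nonempty. For a subset $X$ of a poset, $\up X$ and $\dn X$ are the upset and the downset generated by $X$. We say that $x$ \emph{sees} $y$ if $x\le y$. A valuation assigns upsets to propositional variables, and $\val{\varphi}$ is the set of points at which $\varphi$ is true. A superintuitionistic logic is \emph{Kripke complete} if it is the set of formulas valid in some class of posets.

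\begin{definition}[cf.~\cite{Kra99}]
The \emph{Kuznetsov index} $\kz(L)$ of a Kripke complete superintuitionistic or modal logic $L$ is the least infinite cardinal $\kappa$ such that $L$ is the logic of a class of frames of size at most $\kappa$.
\end{definition}

On the modal side it is convenient to use Boolean combinations of equations in place of formulas. This amounts to having the universal modality.

\begin{definition}
Let $k\ge1$.
\begin{enumerate}
\item A \emph{$k$-frame} is a tuple $\frk F=(W,R_1,\dots,R_k)$ where the $R_i$ are arbitrary binary relations on $W$.
\item A \emph{$k$-term} is built from variables, $0$, and $1$ by $\cap$, $\cup$, complement $-$, and unary operators $\lozenge_1,\dots,\lozenge_k$. A \emph{$k$-condition} is a Boolean combination of equations between $k$-terms.
\item $\frk F$ \emph{satisfies} a $k$-condition if it holds for all assignments of subsets of $W$ to the variables, where $\lozenge_iX=R_i^{-1}[X]$.
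\end{enumerate}
\end{definition}

Call a $k$-condition \emph{flat} if the operators $\lozenge_i$ are applied only to variables. Every $k$-condition can be effectively replaced by a flat one satisfied by the same frames: introduce a new variable for each term occurring under an operator, and add the defining equations of these variables as hypotheses.

We describe posets in a similar language.

\begin{definition}
\emph{Order terms} and \emph{order conditions} are defined in the same way, with a single operator $\dn$. A poset $G$ \emph{obeys} an order condition if, for every $r\in G$, the condition holds in the poset $\up r$ for all assignments of \emph{upsets} of $\up r$ to the variables.
\end{definition}

The next lemma rests on the standard description of the Boolean envelope of a Heyting algebra (see, e.g., \cite[Sec.~2.5]{Esa19}). It will spare us from writing intuitionistic formulas explicitly.

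\begin{lemma}\label{lem:express}
From an order condition $\Phi$ one can compute an intuitionistic formula $\iota(\Phi)$ such that a poset validates $\iota(\Phi)$ iff it obeys $\Phi$.
\end{lemma}

\begin{proof}
Every order term can be effectively rewritten as a finite union of sets $\val\varphi\setminus\val\psi$, independently of the poset and the assignment. This follows by induction from the identities
\begin{align*}
(\val\varphi\setminus\val\psi)\cap(\val{\varphi'}\setminus\val{\psi'})&=\val{\varphi\wedge\varphi'}\setminus\val{\psi\vee\psi'},\\
-(\val\varphi\setminus\val\psi)&=(\val\top\setminus\val\varphi)\cup(\val\psi\setminus\val\bot),\\
\dn(\val\varphi\setminus\val\psi)&=\val\top\setminus\val{\varphi\to\psi},
\end{align*}
and the fact that $\dn$ commutes with unions. If $s$ is rewritten as $\bigcup_j(\val{\varphi_j}\setminus\val{\psi_j})$, let $s^*=\bigwedge_j(\varphi_j\to\psi_j)$. Then $s^*$ is true at $r$ iff $s$ evaluates to $\varnothing$ in $\up r$.

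Using symmetric differences, we may assume that all equations in $\Phi$ have the form $s=0$. Write $\Phi$ as a conjunction of clauses
\[
s_1=0\wedge\dots\wedge s_m=0\ \Longrightarrow\ t_1=0\vee\dots\vee t_n=0.
\]
A poset obeys this clause iff it validates $s_1^*\wedge\dots\wedge s_m^*\to t_1^*\vee\dots\vee t_n^*$. Let $\iota(\Phi)$ be the conjunction of these formulas.
\end{proof}

\section{Second-order theories}\label{sec:second-order}

In this section we pass from second-order theories to $k$-conditions. The results are not new in substance (cf.~\cite{Tho75a,Tho75b,Kra99}). We include proofs because we need a form of them that is effective and keeps track of cardinalities.

Second-order logic has equality and its full semantics. A \emph{theory} is a set of second-order sentences in a countable relational signature. A sentence is $\Pi^1_1$ if it has the form $\forall X_1\dots\forall X_m\,\psi$, where $m\ge0$, the $X_j$ are relation variables, and $\psi$ is first-order. A \emph{$\Pi^1_1$-theory} consists of $\Pi^1_1$-sentences.

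\begin{definition}
For a theory $\Theta$ that has an infinite model, let $\lambda(\Theta)$ be the least size of such a model. The \emph{L\"owenheim number for countable second-order theories} is the supremum $\ell$ of all the cardinals $\lambda(\Theta)$.
\end{definition}

We say that two binary relations $\hd,\tl$ form a \emph{pairing} on a set $W$ if they are functions $W\to W$ and $w\mapsto(\hd(w),\tl(w))$ is a bijection $W\to W^2$. Every infinite set has a pairing, and a set with a pairing and more than one element is infinite. A pairing gives first-order definable bijections $W^n\to W$ for $n\ge1$. We call the image of a tuple its \emph{code}.

\begin{lemma}\label{lem:signature}
For every theory $\Theta$ there is a theory $\Theta'$ in a finite signature of binary symbols whose infinite models have the same cardinalities as those of $\Theta$. If $\Theta$ is a $\Pi^1_1$-theory, then so is $\Theta'$.
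\end{lemma}

\begin{proof}
Let $P_0,P_1,\dots$ be the symbols of $\Theta$. The signature of $\Theta'$ is $\{\hd,\tl,\prec,M\}$. Take first-order axioms saying that $\hd,\tl$ form a pairing and that, for each $j<\omega$, there is a unique point $n_j$ with exactly $j$ predecessors under $\prec$. Add the sentences of $\Theta$, with each atom $P_j(\bar v)$ replaced by a first-order formula saying that $M(n_j,u)$ holds for the code $u$ of $\bar v$. A model of $\Theta'$ defines a model of $\Theta$ on the same set. Every infinite model of $\Theta$ arises in this way, with $\prec$ a well-order.
\end{proof}

\begin{lemma}\label{lem:powerset}
Let $\sigma$ be a finite signature of binary symbols. There are a finite signature $\sigma^\flat\supseteq\sigma$ of binary symbols, a $\Pi^1_1$-sentence $\varepsilon$ in $\sigma^\flat$, and a computable map $\theta\mapsto\theta^\flat$ from second-order $\sigma$-sentences to first-order $\sigma^\flat$-sentences such that:
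\begin{enumerate}
\item Every model $\frk M$ of $\varepsilon$ has an infinite $\sigma$-substructure $\frk M_0$ such that, for all $\theta$, $\frk M\models\theta^\flat$ iff $\frk M_0\models\theta$.
\item Every infinite $\sigma$-structure is $\frk M_0$ for some model $\frk M$ of $\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Add symbols $U,\hd,\tl,\in$, and let $\frk M_0$ be the substructure on $M_0=\{v:U(v,v)\}$. The sentence $\varepsilon$ says that $M_0$ has more than one element, that $\hd,\tl$ form a pairing on $M_0$, and that
\[
\forall X\,\exists u\,\forall v\,\bigl(U(v,v)\to(v\in u\leftrightarrow X(v))\bigr).
\]
To obtain $\theta^\flat$, relativize the first-order quantifiers of $\theta$ to $M_0$, replace each relation variable $X$ by a new unrestricted individual variable $u_X$, and replace $X(\bar v)$ by a formula saying that the code of $\bar v$ is in $u_X$. This gives (1). For (2), adjoin the power set to the given structure.
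\end{proof}

\begin{lemma}\label{lem:modal}
Let $\sigma$ be a finite signature of binary symbols. There are a number $k$, a $k$-condition $\delta$, and a computable map $\theta\mapsto\theta^\circ$ from $\Pi^1_1$-sentences of $\sigma$ to $k$-conditions such that the symbols of $\sigma$ are among the $k$ relations and:
\begin{enumerate}
\item A $k$-frame satisfying $\delta$ is infinite, and it satisfies $\theta^\circ$ iff its $\sigma$-reduct is a model of $\theta$.
\item Every infinite $\sigma$-structure is the reduct of a $k$-frame satisfying $\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of the symbols in $\sigma\cup\{\hd,\tl,=\}$ and their converses. The $k$ relations are those of $\sigma$ together with $\ord,\hd,\tl,\push,\del$, and a relation $\msf c_S$ for each $S\in\Sigma$. We index the operators by the names of the relations.

Put $\mu(x)=x\setminus\lozenge_\ord x$. The first two conjuncts of $\delta$ are
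\begin{gather*}
x\ne0\Longrightarrow\mu(x)\ne0,\\
x\ne0\wedge y\ne0\Longrightarrow(x\cap y)\cup(x\cap\lozenge_\ord y)\cup(y\cap\lozenge_\ord x)\ne0.
\end{gather*}
Both are satisfied if $\ord$ is the converse of a strict well-order. In any frame satisfying them, $\mu$ fixes singletons, and any two distinct points are related by $\ord$ in some direction. Thus $\mu(x)$ is a singleton whenever $x\ne0$, and all singletons arise in this way. Consequently, over such frames every universal first-order sentence $\forall v_1\dots\forall v_n\,\psi$ about the $k$ relations is equivalent to a $k$-condition. Namely, add the hypotheses $x_1\ne0,\dots,x_n\ne0$, and in $\psi$ replace $S(v_a,v_b)$ by $\mu(x_a)\cap\lozenge_S\mu(x_b)\ne0$ and $v_a=v_b$ by $\mu(x_a)=\mu(x_b)$.

Write $w[j]=\hd(\tl^j(w))$. The remaining conjuncts of $\delta$ say that:
\begin{itemize}
\item there is more than one point, and $\hd,\tl$ form a pairing;
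\item $\push$ is the converse of $\tl$;
\item $\del$ is a function with $\hd(\del(w))=\hd(w)$ and $\tl(\del(w))=\tl(\tl(w))$;
\item $w\mathrel{\msf c_S}v$ iff $S(w[0],w[1])$, for each $S\in\Sigma$.
\end{itemize}
Having more than one point is expressed by $\lozenge_\ord1\ne0$, totality of a relation $S$ by $\lozenge_S1=1$, and surjectivity of the pairing by $x\ne0\wedge y\ne0\Rightarrow\lozenge_\hd x\cap\lozenge_\tl y\ne0$. All other requirements are universal first-order sentences. Now (2) and the first claim of (1) are clear.

By using codes, we may rewrite $\theta$ as $\forall X_1\dots\forall X_m\,\theta_0$, where the $X_j$ are unary and $\theta_0$ is first-order in $\sigma\cup\{\hd,\tl\}$. We may also assume that $\exists$ is the only quantifier in $\theta_0$, that no variable is quantified twice, and that no atom repeats a variable (replace $S(v,v)$ by $\exists u(u=v\wedge S(u,v))$). For a subformula $\psi$ and a list $\bar v=(v_0,\dots,v_{n-1})$ of the variables in whose scope it lies, innermost first, define a $k$-term $\psi^{\bar v}$ by commuting with the Boolean connectives and setting
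\begin{align*}
X_j(v_a)^{\bar v}&=\lozenge_\tl^a\lozenge_\hd\,x_j,\\
S(v_a,v_b)^{\bar v}&=\lozenge_\tl^a\lozenge_\del^{b-a-1}\lozenge_{\msf c_S}1\qquad(a<b,\ S\in\Sigma),\\
(\exists v\,\psi)^{\bar v}&=\lozenge_\push\,\psi^{(v,\bar v)}.
\end{align*}
On the sequence $w[0],w[1],\dots$, the function $\tl$ deletes the first entry, $\del$ deletes the second, and $\push$ prefixes an arbitrary entry. Hence, by induction, if $x_j$ and $X_j$ are assigned the same set for each $j$, then $\psi^{\bar v}$ evaluates to $\{w:\psi(w[0],\dots,w[n-1])\}$. Let $\theta^\circ$ be the equation $\theta_0^{()}=1$.
\end{proof}

\section{Translating $k$-frames to posets}\label{sec:translation}

Throughout this section $k\ge1$ is fixed and $N=k+6$. We first turn a $k$-frame into a poset and show that its operators can be recovered by order terms. We then isolate three properties of these posets that suffice to recover a $k$-frame from any poset.

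\begin{construction}\label{con:T}
Let $\frk F=(W,R_1,\dots,R_k)$ be a $k$-frame. The poset $T(\frk F)$ consists of the points $m_0,\dots,m_N$, which form the \emph{top rail}, and of the following points, each having a \emph{sort}. Here $n<\omega$, $w\in W$, and $0\le i\le k$.
\[
\begin{array}{lll}
\text{points}&\text{sort}&\\ \hline
l_n&1&\text{the \emph{ladder}}\\
a^i_n&i+2&\text{the \emph{tags} of index }n\\
e^i(w,n)&k+3&\text{the $n$-th \emph{layer}}\\
c(w,n)&k+4&\text{the \emph{links}}\\
b(w)&k+5&\text{the \emph{bottom rail}}\\
\rho&k+6&\text{the \emph{root}}
\end{array}
\]
The order is generated by:
\begin{itemize}
\item $l_n<l_{n'}$ if $n'\le n-2$;
\item $e^i(w,n)<a^i_n<l_n$;
\item $e^0(w,n)<e^i(w,n)$ if $i\ge1$;
\item $e^i(w,n)<e^0(v,n+1)$ if $i\ge1$ and $wR_iv$;
\item $\rho<b(w)<c(w,n)<e^0(w,n)$;
\item $y<m_j$ if $y$ has sort at least $j$.
\end{itemize}
\end{construction}

The construction is depicted in Figure~\ref{fig:T}. Going up along a generating pair never increases the sort, and there are no cycles within the ladder or the layers. Therefore, $T(\frk F)$ is a poset. It has root $\rho$ and size $\abs W+\aleph_0$. Its maximal points are $m_0,\dots,m_N$, and a point of sort $j$ sees exactly $m_0,\dots,m_j$ among them.

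\begin{figure}[h]
\centering
\begin{tikzcd}
b(v) \arrow[r] & c(v,n+1) \arrow[r] & e^0(v,n+1) \arrow[r] & a^0_{n+1} \arrow[r] & l_{n+1}\\
& & e^i(w,n) \arrow[u, "wR_iv"] \arrow[r] & a^i_n \arrow[dr] & \\
b(w) \arrow[r] & c(w,n) \arrow[r] & e^0(w,n) \arrow[u] \arrow[r] & a^0_n \arrow[r] & l_n
\end{tikzcd}
\caption{A part of $T(\frk F)$. Arrows point from smaller to larger points. The root and the top rail are omitted.}
\label{fig:T}
\end{figure}

The top rail makes the sorts definable.

\begin{definition}
For variables $p_0,\dots,p_N$ and $1\le j\le N$, let
\[
S_j=\bigcap_{h\le j}\dn p_h\ \setminus\ \bigcup_{h>j}\dn p_h.
\]
The order condition $\Rail$ says that $p_0,\dots,p_N$ are pairwise disjoint and $S_1,\dots,S_N$ are nonempty.
\end{definition}

\begin{lemma}\label{lem:rail}
$\Rail$ holds in $T(\frk F)$ under the assignment $p_j=\{m_j\}$. Conversely, if $\Rail$ holds in $\up r\subseteq T(\frk F)$ under some assignment of upsets, then $r=\rho$ and each $S_j$ is the set of points of sort $j$.
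\end{lemma}

\begin{proof}
The first claim is clear. For the second, $S_N\ne\varnothing$ implies that the $p_j$ are $N+1$ disjoint nonempty upsets. Each contains a maximal point, so $r$ sees all of the top rail, and hence $r=\rho$. Moreover, each $p_j$ contains exactly one maximal point $m_{s(j)}$, where $s$ is a permutation. Every point of $p_j$ sees a maximal point, which lies in $p_j$. Thus $\dn p_j=\dn m_{s(j)}$, and $S_j$ is the set of points that see exactly $m_{s(0)},\dots,m_{s(j)}$ on the top rail. For $j\ge1$, a point that sees exactly $j+1$ maximal points has sort $j$. Since $S_j\ne\varnothing$, it follows that $\{s(0),\dots,s(j)\}=\{0,\dots,j\}$, and so $S_j$ is the set of points of sort $j$.
\end{proof}

We next address positions on the ladder. In what follows, $\bar z=(z_0,z_1,z_2)$, and each $z_j$ abbreviates the difference $u_j\setminus v_j$ of two variables. Thus, the $z_j$ range over differences of upsets. The same convention applies to $\bar y$.

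\begin{definition}\
\begin{enumerate}
\item $\Pos(\bar z)$ is the conjunction of
\begin{gather*}
z_0\cup z_1\cup z_2\subseteq S_1,\qquad z_1\ne0,\qquad 0\ne z_2\subseteq(\dn z_0)\setminus z_0,\\
z_1\cap\dn(z_0\cup z_2)=0,\qquad(z_0\cup z_2)\cap\dn z_1=0.
\end{gather*}
\item $\bar z^+=\bigl(z_1,\ z_2,\ (S_1\cap\dn z_0\cap\dn z_1)\setminus\dn z_2\bigr)$.
\end{enumerate}
\end{definition}

The last component of $\bar z^+$ is the intersection of a downset and an upset. So, in any poset, $\bar z^+$ is again a triple of differences of upsets. In $T(\frk F)$ we write $\bar l_n=(\{l_n\},\{l_{n+1}\},\{l_{n+2}\})$, which is also such a triple.

\begin{lemma}\label{lem:pos}
Suppose $\Rail$ holds in $T(\frk F)$. Then $\Pos(\bar z)$ holds iff $\bar z=\bar l_n$ for some $n$. Furthermore, $\bar l_n^+=\bar l_{n+1}$.
\end{lemma}

\begin{proof}
We have $l_h\le l_n$ iff $h=n$ or $h\ge n+2$. Hence, two points of the ladder are incomparable iff their indices are consecutive, and $\Pos(\bar l_n)$ holds. Conversely, suppose $\Pos(\bar z)$ holds and let $l_h\in z_1$. Every point of $z_0\cup z_2$ is incomparable with $l_h$, so has index $h-1$ or $h+1$. As $z_2$ is nonempty, disjoint from $z_0$, and contained in $\dn z_0$, we get $z_0=\{l_{h-1}\}$ and $z_2=\{l_{h+1}\}$. This determines $h$, so $z_1=\{l_h\}$.

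Finally, $l_h$ sees both $l_n$ and $l_{n+1}$ iff $h\ge n+3$. Among these points only $l_{n+3}$ does not see $l_{n+2}$.
\end{proof}

A position singles out a layer, to which we can then relativize.

\begin{definition}\label{def:terms}
Let $A=S_2\cup\dots\cup S_{k+2}$ and $B=S_{k+5}$. For $1\le i\le k$, define the order terms
\begin{align*}
\Low(z,z')&=\dn\bigl(A\setminus\dn(z\cup z')\bigr),\\
\Lev(\bar z)&=\Low(z_1,z_2)\setminus\Low(z_0,z_1),\\
C(\bar z)&=S_{k+4}\cap\Lev(\bar z),\\
E(\bar z)&=S_{k+3}\cap\Lev(\bar z)\cap\dn\bigl(S_2\cap\Lev(\bar z)\bigr),\\
D_i(\bar z)&=\bigl(S_{k+3}\cap\Lev(\bar z)\cap\dn(S_{i+2}\cap\Lev(\bar z))\bigr)\setminus E(\bar z),\\
\rd(\bar z,X)&=B\cap\dn\bigl(C(\bar z)\cap\dn(E(\bar z)\cap X)\bigr),\\
\st_i(\bar z,X)&=\dn\bigl(D_i(\bar z)\cap\dn(E(\bar z^+)\cap X)\bigr).
\end{align*}
\end{definition}

\begin{lemma}\label{lem:relativize}
Suppose $\Rail$ holds in $T(\frk F)$. For all $n<\omega$, $w\in W$, and $X\subseteq T(\frk F)$:
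\begin{enumerate}
\item $\rd(\bar l_n,X)=\{b(v):e^0(v,n)\in X\}$.
\item $e^0(w,n)\in\st_i(\bar l_n,X)$ iff there is $v$ such that $wR_iv$ and $e^0(v,n+1)\in X$.
\item For every $V\subseteq W$ there is an upset $q$ with $V=\{v:e^0(v,n)\in q\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rail}, $A$ is the set of tags. A tag sees $l_n$ or $l_{n+1}$ iff its index is at least $n$. Therefore, $\Low(\{l_n\},\{l_{n+1}\})$ is the set of points that see a tag of index less than $n$. Thus, $\Lev(\bar l_n)$ consists of the points for which the least index of a tag they see is $n$. This least index is $h$ for each of $a^i_h$, $e^i(w,h)$, and $c(w,h)$. Among the tags of index $n$, the point $e^0(w,n)$ sees all, while $e^i(w,n)$ sees only $a^i_n$ for $i\ge1$. Consequently,
\begin{gather*}
C(\bar l_n)=\{c(v,n):v\in W\},\qquad E(\bar l_n)=\{e^0(v,n):v\in W\},\\
D_i(\bar l_n)=\{e^i(v,n):v\in W\}.
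\end{gather*}

(1) The only point of $C(\bar l_n)$ seen by $b(v)$ is $c(v,n)$, and the only point of $E(\bar l_n)$ seen by $c(v,n)$ is $e^0(v,n)$.

(2) The only point of $D_i(\bar l_n)$ seen by $e^0(w,n)$ is $e^i(w,n)$, and it sees $e^0(v,n+1)$ iff $wR_iv$. Also $\bar l_n^+=\bar l_{n+1}$ by Lemma~\ref{lem:pos}.

(3) Since $E(\bar l_n)$ is an antichain, we can take $q=\up\{e^0(v,n):v\in V\}$.
\end{proof}

We are ready to define the formulas of our translation, using the map $\iota$ of Lemma~\ref{lem:express}.

\begin{definition}\label{def:formulas}\
\begin{enumerate}
\item Let $\beta=\iota\bigl(\neg(\Rail\wedge\Pos(\bar z))\bigr)$.
\item Let $\alpha=\iota(\Psi)$, where $\Psi$ says that $\Rail\wedge\Pos(\bar z)\wedge\Pos(\bar y)$ implies the following:
\begin{enumerate}
\item[(A1)] $\Pos(\bar z^+)$;
\item[(A2)] $\rd(\bar z,1)=B$;
\item[(A3)] if $\rd(\bar z^+,q)=\rd(\bar y^+,q')$, then for $1\le i\le k$,
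\[
\rd\bigl(\bar z,\st_i(\bar z,q)\bigr)\cap\rd\bigl(\bar y,-\st_i(\bar y,q')\bigr)=0.
\]
\end{enumerate}
\item Let $\Phi$ be a flat $k$-condition in the variables $x_1,\dots,x_m$. Obtain $\Phi^\sharp$ from $\Phi$ by replacing each term $\lozenge_ix_j$ by $\rd(\bar z,\st_i(\bar z,q_j))$, each other occurrence of $x_j$ by $\rd(\bar z^+,q_j)$, the constant $1$ by $B$, and complement by complement relative to $B$. Set
\[
\tau(\Phi)=\iota\bigl(\Rail\wedge\Pos(\bar z)\Longrightarrow\Phi^\sharp\bigr).
\]
If $\Phi$ is not flat, we first flatten it.
\end{enumerate}
\end{definition}

Informally, (A1) says that every position has a successor, (A2) that every point of the bottom rail is represented in every layer, and (A3) that any two layers compute the same operators.

\begin{lemma}\label{lem:forward}
$T(\frk F)$ validates $\alpha$ and refutes $\beta$. It validates $\tau(\Phi)$ iff $\frk F$ satisfies $\Phi$.
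\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:rail} and~\ref{lem:pos}, $\Rail\wedge\Pos(\bar l_0)$ holds under a suitable assignment, so $\beta$ is refuted. By the same lemmas, to check $\alpha$ and $\tau(\Phi)$ it suffices to consider assignments in the whole of $T(\frk F)$ for which $\Rail$ holds, $\bar z=\bar l_n$, and $\bar y=\bar l_h$ for some $n,h$.

Identify $w\in W$ with $b(w)$, so that $B=W$. For an upset $q$ let $V=\rd(\bar l_{n+1},q)$. Lemma~\ref{lem:relativize} yields
\begin{equation}\label{eq:diamond}
\rd\bigl(\bar l_n,\st_i(\bar l_n,q)\bigr)=\lozenge_iV,\qquad
\rd\bigl(\bar l_n,-\st_i(\bar l_n,q)\bigr)=W\setminus\lozenge_iV.
\end{equation}
Now (A1) follows from Lemma~\ref{lem:pos} and (A2) from Lemma~\ref{lem:relativize}(1). Under the hypothesis of (A3), $q$ and $q'$ give the same set $V$, so (A3) follows from \eqref{eq:diamond} for $n$ and for $h$. Thus, $\alpha$ is valid.

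We may assume that $\Phi$ is flat. By \eqref{eq:diamond}, $\Phi^\sharp$ holds for $q_1,\dots,q_m$ iff $\Phi$ holds in $\frk F$ for the sets $V_j=\rd(\bar l_{n+1},q_j)$. Every tuple of subsets of $W$ is of this form by Lemma~\ref{lem:relativize}(3). This proves the last claim.
\end{proof}

The converse is the main step. A poset validating $\alpha$ need not look like $T(\frk F)$: its layers need not be antichains, and a point of its bottom rail may have many representatives in one layer. We therefore pass to a quotient of the bottom rail.

\begin{lemma}\label{lem:backward}
Let $G$ be a poset that validates $\alpha$ and refutes $\beta$. There is a $k$-frame $\frk F$ of size at most $\abs G$ that satisfies every $k$-condition $\Phi$ for which $G$ validates $\tau(\Phi)$.
\end{lemma}

\begin{proof}
Since $G$ refutes $\beta$, there are $r\in G$, upsets $p_0,\dots,p_N$ of $\up r$, and a triple $Z_0$ of differences of upsets such that $\Rail\wedge\Pos(Z_0)$ holds in $\up r$. From now on we work in $\up r$, with the $p_j$ fixed. Put $Z_{n+1}=Z_n^+$. By induction, using (A1) with $\bar z=\bar y=Z_n$, we have $\Pos(Z_n)$ for all $n$. So (A2) and (A3) hold whenever $\bar z$ and $\bar y$ are among the $Z_n$.

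The set $B$ is nonempty by $\Rail$. For $b\in B$ and $Y\subseteq B$, let
\[
\pi_n(b)=\{e\in E(Z_n):b\le c\le e\text{ for some }c\in C(Z_n)\},\qquad\pi_n[Y]=\bigcup_{b\in Y}\pi_n(b).
\]
Then
\begin{equation}\label{eq:read}
\rd(Z_n,X)=\{b\in B:\pi_n(b)\cap X\ne\varnothing\},
\end{equation}
and so each $\pi_n(b)$ is nonempty by (A2). Let $\approx$ be the least equivalence relation on $B$ that relates $b$ and $b'$ whenever $\pi_n(b)\cap\pi_n(b')\ne\varnothing$ for some $n$. Set $W=B/{\approx}$, and call $Y\subseteq B$ \emph{saturated} if it is a union of $\approx$-classes.

For a saturated $Y$, put $U_n(Y)=\up\pi_n[Y]$. Since $\pi_n[Y]$ is upward closed within $E(Z_n)$, we have $U_n(Y)\cap E(Z_n)=\pi_n[Y]$. Hence, $\pi_n(b)$ meets $U_n(Y)$ iff it meets $\pi_n[Y]$. This happens iff $b\in Y$, because $\pi_n(b)\ne\varnothing$ and $Y$ is saturated. Thus,
\begin{equation}\label{eq:represent}
\rd(Z_n,U_n(Y))=Y\qquad\text{for all }n.
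\end{equation}

For $1\le i\le k$, define
\[
f_i(Y)=\rd\bigl(Z_0,\st_i(Z_0,U_1(Y))\bigr).
\]
We claim that $f_i(Y)$ is saturated. Let $H_n=\st_i(Z_n,U_{n+1}(Y))$. By \eqref{eq:represent}, the hypothesis of (A3) holds for $\bar z=Z_n$, $\bar y=Z_h$, $q=U_{n+1}(Y)$, and $q'=U_{h+1}(Y)$. In view of \eqref{eq:read}, its conclusion says that for all $b\in B$ and $n,h<\omega$,
\begin{equation}\label{eq:coherent}
\pi_n(b)\cap H_n\ne\varnothing\quad\text{implies}\quad\pi_h(b)\subseteq H_h.
\end{equation}
Suppose $b\in f_i(Y)$ and $e\in\pi_n(b)\cap\pi_n(b')$. Then $\pi_0(b)$ meets $H_0$, so $e\in H_n$ by \eqref{eq:coherent}. Therefore, $\pi_n(b')$ meets $H_n$, and applying \eqref{eq:coherent} to $b'$ gives $\pi_0(b')\subseteq H_0$. As $\pi_0(b')\ne\varnothing$, we conclude that $b'\in f_i(Y)$. This proves the claim.

For classes $X,Y\in W$, let $XR_iY$ iff $X\subseteq f_i(Y)$, and set $\frk F=(W,R_1,\dots,R_k)$. Clearly $\abs W\le\abs G$. The map $V\mapsto\bigcup V$ is an isomorphism from the power set of $W$ onto the Boolean algebra of saturated subsets of $B$. The operations $U_1$, $\st_i(Z_0,\cdot)$, and $\rd(Z_0,\cdot)$ commute with arbitrary unions, and hence so does $f_i$. Together with the claim, this gives
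\begin{equation}\label{eq:operator}
f_i\Bigl(\bigcup V\Bigr)=\bigcup_{Y\in V}f_i(Y)=\bigcup\lozenge_iV\qquad\text{for all }V\subseteq W.
\end{equation}

Finally, suppose $G$ validates $\tau(\Phi)$, where we may assume that $\Phi$ is flat. Given $V_1,\dots,V_m\subseteq W$, assign $\bar z=Z_0$ and $q_j=U_1(\bigcup V_j)$. Then $\Phi^\sharp$ holds. By \eqref{eq:represent} and \eqref{eq:operator}, the terms replacing $x_j$ and $\lozenge_ix_j$ in $\Phi^\sharp$ evaluate to $\bigcup V_j$ and $\bigcup\lozenge_iV_j$. Thus, $\Phi$ holds in $\frk F$ for $V_1,\dots,V_m$, and so $\frk F$ satisfies $\Phi$.
\end{proof}

\begin{theorem}\label{thm:translation}
Let $\Gamma$ be a set of $k$-conditions and $\kappa$ an infinite cardinal. The following are equivalent:
\begin{enumerate}
\item Some $k$-frame of size at most $\kappa$ satisfies $\Gamma$.
\item Some poset of size at most $\kappa$ validates $\{\alpha\}\cup\tau[\Gamma]$ and refutes $\beta$.
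\end{enumerate}
\end{theorem}

\begin{proof}
That (1) implies (2) follows from Lemma~\ref{lem:forward}, since $T(\frk F)$ has size $\abs W+\aleph_0$. The converse follows from Lemma~\ref{lem:backward}.
\end{proof}

\begin{remark}
It is essential that the layers ascend. The operator $\st_i$ passes from layer $n+1$ to layer $n$, so showing that $f_i(Y)$ is represented in one layer requires a representation of $Y$ in the layer above it. If there were a highest layer, the proof of the claim in Lemma~\ref{lem:backward} would fail there.
\end{remark}

\section{The Kuznetsov index}\label{sec:index}

We now combine the previous two sections to describe the Kuznetsov indices of superintuitionistic logics.

\begin{theorem}\label{thm:spectrum}
For an infinite cardinal $\kappa$, the following are equivalent:
\begin{enumerate}
\item $\kappa=\kz(L)$ for some Kripke complete superintuitionistic logic $L$.
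\item $\kappa=\lambda(\Theta)$ for some $\Pi^1_1$-theory $\Theta$.
\end{enumerate}
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1). By Lemma~\ref{lem:signature}, we may assume that $\Theta$ has a finite signature of binary symbols. Take $k$ and $\delta$ from Lemma~\ref{lem:modal}, and let $\Gamma=\{\delta\}\cup\{\theta^\circ:\theta\in\Theta\}$. By that lemma, the least size of a $k$-frame satisfying $\Gamma$ is $\kappa$. Let $\frk F$ be such a frame of size $\kappa$, and let $L$ be the logic of $T(\frk F)$. Then $L$ is Kripke complete and $\kz(L)\le\kappa$. By Lemma~\ref{lem:forward}, $L$ contains $\{\alpha\}\cup\tau[\Gamma]$ but not $\beta$. Any class of posets with logic $L$ must have a member that refutes $\beta$, and by Lemma~\ref{lem:backward} this member has size at least $\kappa$. Thus, $\kz(L)=\kappa$.

(1)$\Rightarrow$(2). For each $\varphi\notin L$, let $\kappa_\varphi$ be the least size of a poset validating $L$ and refuting $\varphi$. Then $\kz(L)=\aleph_0+\sup_\varphi\kappa_\varphi$. For each such $\varphi$, take a unary symbol $G_\varphi$, a binary symbol $\le_\varphi$, and a unary symbol for each variable of $\varphi$. This is a countable signature. Let $\Theta$ say, for each $\varphi\notin L$, that $(G_\varphi,\le_\varphi)$ is a poset, that the unary symbols form a valuation on it refuting $\varphi$, and that each member of $L$ is valid in it. The first two requirements are first-order, and the third is a set of $\Pi^1_1$-sentences. Every infinite model of $\Theta$ has size at least $\aleph_0+\sup_\varphi\kappa_\varphi$, and a model of that size is obtained from a disjoint union of smallest refuting posets and a countably infinite set. Thus, $\lambda(\Theta)=\kz(L)$.
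\end{proof}

\begin{example}
Each of the following is the index of a superintuitionistic logic.
\begin{enumerate}
\item $\aleph_1$. Let $\Theta$ describe a well-order without a greatest element in which no cofinal subset has order type $\omega$. For well-orders the last requirement is $\Pi^1_1$, since it says that every cofinal subset has an element that is a limit in that subset.
\item $2^{\aleph_0}$. Let $\Theta$ describe a Dedekind complete dense linear order without endpoints.
\item The first inaccessible cardinal, if there is one. Let $\Theta$ be second-order $\msf{ZF}$, whose models are, up to isomorphism, the $V_\kappa$ with $\kappa$ inaccessible.
\end{enumerate}
\end{example}

This brings us to the answer to Kuznetsov's question.

\begin{theorem}\label{thm:kuznetsov}
The least cardinal $\kappa$ such that every Kripke complete superintuitionistic logic is determined by frames of size at most $\kappa$ is the L\"owenheim number $\ell$ for countable second-order theories.
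\end{theorem}

\begin{proof}
The cardinal in question is the supremum of all Kuznetsov indices of superintuitionistic logics, so it is at most $\ell$ by Theorem~\ref{thm:spectrum}. Conversely, let $\Theta$ be a theory with an infinite model. By Lemma~\ref{lem:signature}, we may assume that it has a finite signature of binary symbols. By Lemma~\ref{lem:powerset}, $\Theta^\flat=\{\varepsilon\}\cup\{\theta^\flat:\theta\in\Theta\}$ is a $\Pi^1_1$-theory with an infinite model, and $\lambda(\Theta^\flat)\ge\lambda(\Theta)$. By Theorem~\ref{thm:spectrum}, $\lambda(\Theta^\flat)$ is the index of a superintuitionistic logic. Hence, the supremum is at least $\ell$.
\end{proof}

In particular, Kuznetsov's cardinal is at least the first measurable cardinal, if there is one, because a second-order sentence can state that some subset of the domain carries a countably complete nonprincipal ultrafilter. Our results also transfer to transitive modal logics.

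\begin{corollary}
Theorems~\ref{thm:spectrum} and~\ref{thm:kuznetsov} remain true if superintuitionistic logics are replaced by normal extensions of $\msf{S4}$, or by normal extensions of $\msf{K4}$.
\end{corollary}

\begin{proof}
The proof of (1)$\Rightarrow$(2) in Theorem~\ref{thm:spectrum} applies to modal logics with Kripke frames in place of posets. For (2)$\Rightarrow$(1), let $M\supseteq\msf{S4}$ be the modal logic of the poset $T(\frk F)$ used there. Then $\kz(M)\le\kappa$. Every frame for $M$ is a quasi-order, and a quasi-order validates the G\"odel translation of a formula iff its poset of clusters validates that formula (see \cite[Sec.~3.9]{CZ97}). Therefore, a class of frames with logic $M$ has a member whose poset of clusters validates $\{\alpha\}\cup\tau[\Gamma]$ and refutes $\beta$. By Lemma~\ref{lem:backward}, it has size at least $\kappa$. Theorem~\ref{thm:kuznetsov} follows as before.
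\end{proof}

\section{Kripke consequence}\label{sec:consequence}

For intuitionistic formulas $\gamma$ and $\varphi$, write $\gamma\models\varphi$ if every poset validating $\gamma$ validates $\varphi$. Since $\alpha$ is a single formula and all our translations are computable, we can determine the complexity of this relation.

\begin{lemma}\label{lem:sentence}
There are an intuitionistic formula $\beta$ and a computable map $\theta\mapsto\gamma_\theta$ from second-order sentences to intuitionistic formulas such that:
\begin{enumerate}
\item $\theta$ has a model iff $\gamma_\theta\not\models\beta$.
\item If a poset $G$ validates $\gamma_\theta$ and refutes $\beta$, then $\theta$ has a model of size at most $\abs G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be the second-order sentence in the empty signature saying that some nonempty subset of the domain carries a model of $\theta$. Then $\theta$ has a model iff $\eta$ has an infinite model, and every model of $\eta$ contains a model of $\theta$. Apply Lemma~\ref{lem:powerset} to the empty signature, and Lemma~\ref{lem:modal} to the resulting signature. This yields $k$, $\delta$, and $\varepsilon$, none of which depends on $\theta$. Take $\alpha,\beta,\tau$ from Definition~\ref{def:formulas} for this $k$, and put
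\[
\gamma_\theta=\alpha\wedge\tau(\delta)\wedge\tau(\varepsilon^\circ)\wedge\tau\bigl((\eta^\flat)^\circ\bigr).
\]
If $\theta$ has a model, then $\varepsilon\wedge\eta^\flat$ has an infinite model, which expands to a $k$-frame satisfying $\delta$, $\varepsilon^\circ$, and $(\eta^\flat)^\circ$. So $\gamma_\theta\not\models\beta$ by Theorem~\ref{thm:translation}. Conversely, if $G$ validates $\gamma_\theta$ and refutes $\beta$, then Lemma~\ref{lem:backward} gives a $k$-frame of size at most $\abs G$ satisfying these three conditions. Its reduct is a model of $\varepsilon\wedge\eta^\flat$, so it contains a model of $\eta$, and hence a model of $\theta$.
\end{proof}

\begin{theorem}\label{thm:consequence}
For the formula $\beta$ of Lemma~\ref{lem:sentence}, the sets $\{\gamma:\gamma\models\beta\}$ and $\{(\gamma,\varphi):\gamma\models\varphi\}$ are both many-one equivalent to the set of valid second-order sentences.
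\end{theorem}

\begin{proof}
By Lemma~\ref{lem:sentence}, $\theta$ is valid iff $\gamma_{\neg\theta}\models\beta$. The first set clearly reduces to the second. Finally, from $\gamma$ and $\varphi$ one can compute a second-order sentence whose models are the posets validating $\gamma$ and refuting $\varphi$, and $\gamma\models\varphi$ iff the negation of this sentence is valid.
\end{proof}

The \emph{L\"owenheim number of second-order logic} is the least cardinal $\kappa$ such that every satisfiable second-order sentence has a model of size at most $\kappa$. It plays the role of $\ell$ when we restrict to finitely many axioms.

\begin{corollary}\
\begin{enumerate}
\item The least cardinal $\kappa$ such that every failure of $\gamma\models\varphi$ is witnessed by a poset of size at most $\kappa$ is the L\"owenheim number of second-order logic.
\item There is an intuitionistic formula $\gamma$ such that $\msf{ZFC}$ proves that $\gamma\models\beta$ iff the continuum hypothesis holds.
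\end{enumerate}
\end{corollary}

\begin{proof}
(1) The lower bound follows from Lemma~\ref{lem:sentence}, and the upper bound from the last sentence of the proof of Theorem~\ref{thm:consequence}.

(2) There is a second-order sentence $\theta$ that, provably in $\msf{ZFC}$, is valid iff the continuum hypothesis holds (see, e.g., \cite{Vaa01}). Take $\gamma=\gamma_{\neg\theta}$.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

Restricting Kripke semantics to posets and upsets lowers neither the complexity of consequence nor the sizes of the frames that complete logics may require. We end with two questions that our proofs leave open.

The logics of Theorem~\ref{thm:spectrum} are complete because each is defined as the logic of a poset. The logics axiomatized by the formulas $\gamma_\theta$ are finitely axiomatizable, but we have not shown that they are complete.

\begin{question}
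Is the supremum of the Kuznetsov indices of finitely axiomatizable Kripke complete superintuitionistic logics equal to the L\"owenheim number of second-order logic?
\end{question}

The proof of Lemma~\ref{lem:backward} uses that $\dn$ commutes with arbitrary unions. This fails for the closure operator of a topological space, so the argument does not carry over to topological semantics.

\begin{question}
What is the least cardinal $\kappa$ such that every topologically complete superintuitionistic logic is determined by spaces of size at most $\kappa$?
\end{question}

\end{document}
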